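\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pd}{\partial}

\title{Systems of $n$ Coupled Oscillators with Magnetic Terms:\\
Lax Pairs, Integrals of Motion and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ra\~nada found a cubic integral for three coupled oscillators with magnetic terms, and asked for a Lax pair and for an extension to $n$ particles. We construct both. We also prove that, for each $n\ge3$ and among all analytic non-zero magnetic fields and indecomposable potentials, this extension is the only system with a Lax matrix of Toda or Calogero--Moser form. Among cyclically symmetric systems, a weaker hypothesis admits exactly one further family, a lattice of relativistic Toda type.
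\end{abstract}

\noindent\emph{Key words:} magnetic terms; Lax pairs; cubic integrals; superintegrability

\noindent\emph{Mathematics Subject Classification:} 37J35; 70H06

\section{Introduction}

Our aim is to determine the systems of $n$ particles with magnetic terms whose Lax matrix has the form familiar from the Toda and Calogero--Moser systems. The starting point is a three-particle example with a cubic integral.

We work with Lagrangians and equations of motion
\begin{gather}
{\cal L}=\frac12\sum_i v_i^2-\sum_iA_i(q)v_i-V(q),\qquad
\dot v_i=\sum_jB_{ij}v_j-\pd_iV,\qquad B_{ij}=\pd_jA_i-\pd_iA_j, \label{sys}
\end{gather}
where $v_i=\dot q_i$ and $\pd_i=\pd/\pd q_i$. The momenta are $p_i=v_i-A_i$, and $q_{ij}$ stands for $q_i-q_j$. Ra\~nada \cite{Ra05} studied the case
\begin{gather}
n=3,\qquad A=b\,(q_{32},q_{13},q_{21}),\qquad V=\frac k2\big(q_{21}^2+q_{32}^2+q_{13}^2\big). \label{Ran}
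\end{gather}
Besides the Hamiltonian $H$, this system conserves $J_2=p_1+p_2+p_3$ and $J_3=q_{32}p_1+q_{13}p_2+q_{21}p_3$. He found that for $k=8b^2$ it also conserves
\begin{gather}
J_4=\sum_{\rm cyc}\Big[\frac13p_1^3-bq_{32}p_1^2+b^2\big(4q_{21}^2+4q_{13}^2+q_{32}^2\big)p_1+9b^3q_{32}^3\Big]. \label{J4}
\end{gather}
He left two questions open. Are $J_2$, $H$, $J_4$ the traces of the powers of a Lax matrix? Is there an extension to $n>3$, and does it couple neighbours or all pairs?

Later work accounts for the existence of a fourth integral. The relative motion of \eqref{Ran} is a Fock--Darwin oscillator, which is superintegrable when its frequency ratio is rational \cite{DKNN}; the value $k=8b^2$ gives the ratio $1:2$. See \cite{MS18} for a related three-dimensional family, and \cite{KRV} for $2\times2$ Lax pairs of planar oscillators in a magnetic field. To our knowledge neither question has been answered.

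Let $n\ge3$ and $\omega\ne0$. Define two skew-symmetric matrices by
\begin{gather*}
C_{ij}=\cot\frac{\pi(i-j)}{n},\qquad M_{ij}=\frac{\omega}{\sin\big(\pi(i-j)/n\big)},\qquad 1\le i\neq j\le n .
\end{gather*}
We call \emph{cotangent chain} the system \eqref{sys} with
\begin{gather}
A=\omega Cq,\qquad B=2\omega C,\qquad V=\sum_{i<j}M_{ij}^2q_{ij}^2 . \label{chain}
\end{gather}
For $n=3$ and $\omega=\sqrt3\,b$ it is \eqref{Ran} with $k=8b^2$.

Unless otherwise stated, functions of $q$ are analytic on a convex open subset of $\mathbb R^n$. A function is \emph{translation-invariant} if $\sum_i\pd_i$ annihilates it. The potential is \emph{indecomposable} if the graph that joins $i$ and $j$ when $\pd_i\pd_jV\not\equiv0$ is connected. An \emph{integral of H\'enon type} is a constant of motion
\begin{gather*}
\Delta=v_1v_2\cdots v_n+\text{terms of lower order}
\end{gather*}
that has degree one in each velocity. The Toda and Calogero--Moser systems have such integrals \cite{He74,SK75}. Our main result is the following.

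\begin{proposition}\label{main}
Consider a system \eqref{sys} with $n\ge3$, $B\not\equiv0$ and $V$ indecomposable. The following properties are equivalent.
\begin{enumerate}\itemsep=0pt
\item[(a)] There is a complex $n\times n$ matrix $\ell(q)$ such that the eigenvalues of $\diag(v_1,\dots,v_n)+\ell(q)$ are constants of motion.
\item[(b)] The rows of $B$ have zero sum, and there is a translation-invariant integral of H\'enon type.
\item[(c)] After renumbering the particles and shifting the origin, the equations of motion are those of the cotangent chain.
\end{enumerate}
\end{proposition}

Property (a) assumes no symmetry and no particular form of $B$, $V$ or $\ell$. Thus the harmonic potential, the constant field and, for $n=3$, the relation $k=8b^2$ are all consequences of the Lax structure. The implication (c)$\Rightarrow$(a) is proved in Section~\ref{sLax} and the other two in Section~\ref{sUn}. The last two subsections treat interactions between neighbours.

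\section{Lax pairs and integrals of motion}

\subsection{Lax representation}\label{sLax}

The Lax matrices of Flaschka \cite{Fl74}, Moser \cite{Mo75} and Calogero \cite{Ca75} have the form described in (a), with the velocities themselves on the diagonal. For the cotangent chain the diagonal must be shifted. We put
\begin{gather}
L_{ii}=w_i=v_i-2\omega(Cq)_i=p_i-\omega(Cq)_i,\qquad L_{ij}=-M_{ij}q_{ij}\quad(i\ne j), \label{Lmat}
\end{gather}
so that $L$ is real and symmetric.

\begin{proposition}\label{lax}
The cotangent chain satisfies $\dot L=[M,L]$. Hence it has $n$ independent integrals
\begin{gather*}
I_r=\frac1r\tr L^r=\frac1r\big(p_1^r+\dots+p_n^r\big)+\text{terms of lower order},\qquad r=1,\dots,n .
\end{gather*}
For $n=3$ they are $I_1=J_2$, $I_2=H-2bJ_3$ and $I_3=J_4$.
\end{proposition}

\begin{proof}
On the diagonal, $\dot w_i=-\pd_iV=-2\sum_lM_{il}^2q_{il}=[M,L]_{ii}$. For $i\ne j$ we have
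\begin{gather*}
[M,L]_{ij}=M_{ij}(w_j-w_i)+\sum_{l\ne i,j}M_{il}M_{lj}(q_i+q_j-2q_l).
\end{gather*}
The addition formula for the sine gives $M_{il}M_{lj}=\omega M_{ij}(C_{il}-C_{jl})$. After this substitution the sum can be extended to $l=i$ and $l=j$, because these two terms cancel. The rows of $C$ have zero sum, so
\begin{gather*}
[M,L]_{ij}=M_{ij}\big(w_j-w_i+2\omega(Cq)_j-2\omega(Cq)_i\big)=M_{ij}(v_j-v_i)=\dot L_{ij}.
\end{gather*}
The $I_r$ are independent because they reduce to the power sums at $q=0$.

Write $P=\sum_ip_i$ and $J=p\cdot Cq$. Then $I_1=P$, and comparing $I_2=\frac12|p-\omega Cq|^2+V$ with $H=\frac12|p+\omega Cq|^2+V$ gives $I_2=H-2\omega J$. For $n=3$ we have $\omega J=bJ_3$ and
\begin{gather*}
L=\begin{pmatrix}p_1-bq_{32}&2bq_{12}&2bq_{13}\\ 2bq_{12}&p_2-bq_{13}&2bq_{23}\\ 2bq_{13}&2bq_{23}&p_3-bq_{21}\end{pmatrix},\\
I_3=\sum_{\rm cyc}\Big[\frac13w_1^3+4b^2w_1\big(q_{21}^2+q_{13}^2\big)\Big]+16b^3q_{32}q_{13}q_{21}.
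\end{gather*}
The terms containing momenta agree with \eqref{J4}. Since $q_{32}+q_{13}+q_{21}=0$, the others add up to $\big({-}\frac13+4+\frac{16}3\big)b^3\sum_{\rm cyc}q_{32}^3$, and the coefficient is $9$.
\end{proof}

\subsection{Superintegrability}

The matrices in \eqref{chain} are circulant. Their spectra follow from the classical sums (see \cite{CP79})
\begin{gather*}
\sum_{d=1}^{n-1}\cot\frac{\pi d}{n}\sin\frac{2\pi md}{n}=n-2m,\qquad
\sum_{d=1}^{n-1}\frac{1-\cos(2\pi md/n)}{\sin^2(\pi d/n)}=2m(n-m),
\end{gather*}
valid for $1\le m\le n-1$. Let $\hat q_m=\frac1n\sum_je^{-2\pi\ii mj/n}q_j$, and define $\hat p_m$ and $\hat v_m$ in the same way. On the mode $m$, the matrix $C$ acts as $\ii(2m-n)$ and the Hessian of $V$ as $4\omega^2m(n-m)$. Since $(2m-n)^2+4m(n-m)=n^2$, we obtain
\begin{gather*}
H=\frac12\sum_ip_i^2+\omega J+\frac{n\omega^2}{2}\sum_{i<j}q_{ij}^2 .
\end{gather*}
The functions $z_m=\hat p_m+\ii n\omega\hat q_m$, $1\le m\le n-1$, together with $P$ and $\sum_iq_i$, are coordinates on the phase space. They satisfy $\{z_l,z_m\}=0$ and $\{z_l,\bar z_m\}=2\ii\omega\delta_{lm}$, and Parseval's identity gives
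\begin{gather*}
2\omega J=\sum_m(2m-n)|z_m|^2,\qquad H=\frac{P^2}{2n}+\sum_mm|z_m|^2,\qquad \dot z_m=2\ii\omega m\,z_m .
\end{gather*}
The frequencies are therefore in the ratio $1:2:\dots:(n-1)$, and the usual invariants of resonant oscillators \cite{JH40} are available:
\begin{gather*}
P,\qquad |z_m|^2\quad(1\le m\le n-1),\qquad \operatorname{Re}(z_1z_m\bar z_{m+1})\quad(1\le m\le n-2).
\end{gather*}
The first $n$ are in involution. Each of the others involves the argument of a new variable $z_{m+1}$, so all of them are independent.

The Hamiltonian itself can also be obtained as a trace. Let $N$ have rows and columns numbered $0,\dots,n-1$, with entries $N_{0m}=z_m$ and $N_{m0}=(2m-n)\bar z_m$ for $m\ge1$, and zero otherwise. Then $\dot N=[N,\Lambda]$ with $\Lambda=2\ii\omega\diag(0,\dots,n-1)$. Moreover $\tr N=\tr N^3=0$ and $\tr N^2=4\omega J$. We have proved the following.

\begin{proposition}
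The cotangent chain is Liouville integrable and has $2n-2$ independent integrals of order at most three. The Lax matrix $\widetilde L=L\oplus N$ is linear in $(q,p)$ and satisfies
\begin{gather*}
\tr\widetilde L=P,\qquad \tfrac12\tr\widetilde L^2=H,\qquad \tfrac13\tr\widetilde L^3=I_3 .
\end{gather*}
For $n=3$ these three traces are $J_2$, $H$ and $J_4$.
\end{proposition}

\subsection{Integrals of H\'enon type}

We return to the general system \eqref{sys}. An integral of H\'enon type can be written uniquely as
\begin{gather*}
\Delta=\sum_{T\subset\{1,\dots,n\}}D_T(q)\prod_{i\notin T}w_i,\qquad w_i=v_i-\xi_i(q),\qquad D_\varnothing=1,\qquad D_{\{i\}}=0 .
\end{gather*}
Put $\rho_i=-\pd_i\xi_i$ and $\phi_i=\pd_iV-\rho_i\xi_i$. The terms of degree $n$ in $\dot\Delta=0$ give
\begin{gather}
\pd_j\xi_i=B_{ij}\quad(i\ne j),\qquad \sum_i\rho_i=0 . \label{xi}
\end{gather}
The equations of motion then become $\dot q_i=w_i+\xi_i$ and $\dot w_i=\rho_iw_i-\phi_i$. The monomials of $\dot\Delta$ that contain a square $w_j^2$ show that $D_T$ depends only on the $q_i$ with $i\in T$. The coefficient of $\prod_{i\notin T}w_i$ gives
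\begin{gather}
\sum_{m\notin T}\pd_mD_{T\cup\{m\}}+X_TD_T=\sum_{i\in T}\phi_iD_{T\setminus\{i\}},\qquad X_T=\sum_{i\in T}(\xi_i\pd_i-\rho_i). \label{hier}
\end{gather}
We need these equations only for $|T|\le3$. Introduce functions $u$, $\tau$, $\chi$, symmetric in their indices, by
\begin{gather*}
D_{\{i,j\}}=-u_{ij},\qquad D_{\{i,j,l\}}=\tau_{ijl},\qquad
D_{\{i,j,l,m\}}=u_{ij}u_{lm}+u_{il}u_{jm}+u_{im}u_{jl}-\chi_{ijlm}.
\end{gather*}
For $T=\{i\}$, equation \eqref{hier} reads
\begin{gather}
\phi_i=-\sum_{m\ne i}\pd_mu_{im}. \label{phi}
\end{gather}

Suppose that the $D_T$ are translation-invariant. Then $u_{ij}$ is a function of $q_{ij}$. For any function $f_{ij}$ of $q_{ij}$ we write $f_{ij}'=\pd_if_{ij}$. With $U=\sum_{i<j}u_{ij}$, the cases $|T|=1,2,3$ of \eqref{hier} become
\begin{gather}
\pd_iV=\pd_iU+\rho_i\xi_i, \label{E1}\\
\sum_{l\ne i,j}\pd_l\tau_{ijl}=(\xi_i-\xi_j)u_{ij}'-(\rho_i+\rho_j)u_{ij}, \label{E2}\\
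X_{\{1,2,3\}}\tau_{123}-\sum_{m>3}\pd_m\chi_{123m}+\Phi=0,\qquad
\Phi=\sum_{\rm cyc}\big(u_{12}'u_{23}-u_{12}u_{23}'\big). \label{E3}
\end{gather}
In \eqref{E3} we have used \eqref{phi} to cancel the products $uu$ coming from $D_{\{1,2,3,m\}}$. The same equation holds for every triple of indices.

Suppose now that the $\xi_i$ are translation-invariant too, so that $\rho_i=\sum_jB_{ij}$. For distinct $i$, $j$, $l$, the quantity $\pd_lB_{ij}=\pd_l\pd_j\xi_i$ is skew in $(i,j)$ and symmetric in $(j,l)$, hence zero. Thus $B_{ij}$ is a function of $q_{ij}$, with $B_{ji}'=B_{ij}'$ and $\pd_j\rho_i=-B_{ij}'$. Differentiating \eqref{E2} and \eqref{E3} with respect to a coordinate outside $T$, we find
\begin{gather}
\pd_l^2\tau_{ijl}=(B_{il}-B_{jl})u_{ij}'+(B_{il}'+B_{jl}')u_{ij}, \label{R}\\
\pd_m^2\chi_{ijlm}=\sum_{r\in\{i,j,l\}}\big(B_{rm}\pd_r+B_{rm}'\big)\tau_{ijl}. \label{R4}
\end{gather}

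\subsection{Uniqueness}\label{sUn}

The usual way of classifying Lax pairs is to assume pairwise entries for both matrices and to solve a functional equation. This goes back to Calogero \cite{Ca75}, and was extended to velocity-dependent forces of Ruijsenaars type in \cite{BC87,BB94}. Here we use only the conservation of the characteristic polynomial.

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Proposition~\ref{main}]
For every real $\lambda$, the real part of $\det(\diag(v)+\ell-\lambda)$ is an integral of H\'enon type. It is obtained from the integral with $\lambda=0$ by replacing each $\xi_i$ with $\xi_i+\lambda$ and leaving the $D_T$ unchanged. The coefficient of $\lambda$ in \eqref{phi} gives $\rho_i=0$. The coefficient of $\lambda$ in \eqref{hier} then shows that every $D_T$ is translation-invariant.

Now $\pd_j\xi_i=B_{ij}$ holds for all $i$ and $j$. So $\xi$ is a Euclidean Killing field, and $B$ is constant. Let $s_i=\sum_jB_{ij}$. Applying $\sum_m\pd_m$ to \eqref{E2} gives $(s_i-s_j)u_{ij}'=0$. By \eqref{E1}, $\pd_i\pd_jV=-u_{ij}''$ for $i\neq j$, so indecomposability makes all the $s_i$ equal. Their sum is zero, hence they vanish. The $\xi_i$ are therefore translation-invariant, and so is $\Delta$.
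\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c) in Proposition~\ref{main}]
Since $\rho_i=0$ and $\pd_j\rho_i=-B_{ij}'$, the matrix $B$ is constant. By \eqref{E1}, $V=U$ up to a constant. We call $ij$ a \emph{link} if $u_{ij}''\not\equiv0$. The links form a connected graph.

\emph{Step 1: a skew invariant.}
By \eqref{R}, $\tau_{ijl}$ is a polynomial of degree at most two in each of its three variables. It is translation-invariant, so it has total degree at most three, and its cubic part is a multiple of $q_{ij}q_{jl}q_{li}$. Consequently
\begin{gather}
t_{ijl}:=\pd_i\pd_l^2\tau_{ijl}=(B_{il}-B_{jl})\,u_{ij}'' \label{t}
\end{gather}
is a constant, totally skew in $i$, $j$, $l$.

\emph{Step 2: the potential is quadratic.}
Call $i$ and $j$ \emph{twins} if the rows $i$ and $j$ of $B$ are equal; in that case $B_{ij}=0$. If they are not twins, then $B_{il}\ne B_{jl}$ for some $l\ne i,j$. Indeed, otherwise the zero row sums would give $B_{ij}=B_{ji}$, hence $B_{ij}=0$, and the rows would be equal. By \eqref{t}, $u_{ij}''$ is then constant.

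We claim that no two distinct indices are twins. Since $B\ne0$, there are at least two classes of twins, and a link leaves each class. If the claim fails, we may thus assume that $2$ is a twin of $1$, that $3$ is not, and that $13$ is a link. For any link $1l$ with $l$ not a twin of $1$ we have
\begin{gather*}
0=-t_{12l}=t_{1l2}=(B_{12}-B_{l2})u_{1l}''=B_{1l}u_{1l}'',
\end{gather*}
so $B_{1l}=0$. In particular $B_{13}=0$. Choose $l\ne1,3$ with $B_{1l}\ne B_{3l}$, so that $t_{13l}\ne0$. Then $t_{1l3}\neq0$, which shows that $1l$ is a link and that $l$ is not a twin of $1$. Hence $B_{1l}=0$ and $t_{3l1}=(B_{31}-B_{l1})u_{3l}''=0$. This contradicts $t_{13l}\ne0$ and proves the claim. All the $\kappa_{ij}=u_{ij}''$ are therefore constant.

\emph{Step 3: all pairs interact.}
We apply $\pd_3^3$ to \eqref{E3}. By \eqref{R4}, $\pd_3^3\chi_{123m}=0$. The $\xi_i$ are affine, so the first term gives
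\begin{gather*}
3\sum_iB_{i3}\pd_i\pd_3^2\tau_{123}=3(B_{13}-B_{23})t_{123}.
\end{gather*}
The only terms of $\Phi$ that can be cubic in $q_3$ are those of $-\pd_3(u_{13}u_{23})$, and they give $-6\kappa_{13}\kappa_{23}$. Thus, for every triple,
\begin{gather}
(B_{il}-B_{jl})\,t_{ijl}=2\kappa_{il}\kappa_{jl}. \label{P}
\end{gather}
If $il$ and $jl$ are links, then $t_{ijl}\ne0$, and so $ij$ is a link. By connectedness, all the $\kappa_{ij}$ are non-zero.

\emph{Step 4: the coupling constants.}
Multiplying \eqref{P} by $\kappa_{ij}$ gives $t_{ijl}^2=2\kappa_{ij}\kappa_{il}\kappa_{jl}$. On the other hand, \eqref{t} gives $t_{ijl}^2=t_{jli}t_{lij}=(B_{ij}+B_{li})(B_{ij}+B_{jl})\kappa_{il}\kappa_{jl}$. Therefore
\begin{gather}
2\kappa_{ij}=B_{ij}^2+\sigma_{ijl},\qquad \sigma_{ijl}=B_{ij}B_{jl}+B_{jl}B_{li}+B_{li}B_{ij}. \label{sig}
\end{gather}
The number $\sigma_{ijl}$ is symmetric in its indices and, by \eqref{sig}, does not depend on $l$. It is thus a single constant $\sigma$. Summing over ordered triples and using the zero row sums, we get
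\begin{gather*}
n(n-1)(n-2)\,\sigma=3\sum_{i,j}B_{ij}^2>0 .
\end{gather*}
Write $\sigma=4\omega^2$. Put $x_n=0$, and for $i<n$ define $x_i\in(0,\pi)$ by $B_{in}=2\omega\cot x_i$. The equation $\sigma_{ijn}=4\omega^2$ becomes
\begin{gather*}
B_{ij}(\cot x_j-\cot x_i)=2\omega(1+\cot x_i\cot x_j).
\end{gather*}
So the $x_i$ are distinct and $B_{ij}=2\omega\cot(x_i-x_j)$. By \eqref{sig}, $\kappa_{ij}=2\omega^2/\sin^2(x_i-x_j)$.

We locate the $x_i$ by the method of Stieltjes. Let $\zeta_i=e^{2\ii x_i}$ and $F(\zeta)=\prod_i(\zeta-\zeta_i)$. The zero row sums give
\begin{gather*}
0=\sum_{j\ne i}\frac{\zeta_i+\zeta_j}{\zeta_i-\zeta_j}=\frac{\zeta_iF''(\zeta_i)}{F'(\zeta_i)}-(n-1).
\end{gather*}
The polynomial $\zeta F''-(n-1)F'$ has degree less than $n$ and has $n$ roots, so it vanishes. Hence $F=\zeta^n-1$, and after renumbering $x_i\equiv\pi i/n \pmod\pi$.

The matrix $B$ and the Hessian of $V$ are now those of \eqref{chain}. The kernel of this Hessian is spanned by $(1,\dots,1)$ and $V$ is translation-invariant, so a shift of the origin removes the linear part of $V$.
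\end{proof}

\subsection{Cyclic systems}

The condition on the row sums in (b) expresses Galilean invariance. Without it there is another example,
\begin{gather}
{\cal L}=\frac12\sum_i(v_i+a_i)^2-\gamma\sum_ia_i,\qquad a_i=c\,e^{\mu(q_i-q_{i+1})},\qquad c\mu\ne0, \label{RT}
\end{gather}
with indices modulo $n$. This integrable lattice of relativistic Toda type is due to Suris \cite{Su97}; see also \cite[Section~10]{Su18}. His variables $w_i=v_i+a_i+a_{i-1}-\gamma$ satisfy $\dot w_i=\mu(a_i-a_{i-1})w_i$, so $w_1\cdots w_n$ is an integral of H\'enon type.

We show that there is no further cyclically symmetric example. In this subsection functions of $q$ are quotients of analytic functions on $\mathbb R^n$, so poles are allowed. The equations obtained above on a ball hold everywhere by continuation.

\begin{proposition}\label{cyc}
Let $n\ge3$, $B\not\equiv0$ and $V$ indecomposable, and let the system \eqref{sys} be invariant under the cyclic permutation of the particles. It has a translation-invariant integral of H\'enon type if and only if, after renumbering and shifting the origin, its equations of motion are those of the cotangent chain or of the lattice \eqref{RT}.
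\end{proposition}

\begin{proof}
Both systems have such an integral; for the chain it is $\det L$. For the converse we average $\Delta$, so that it becomes cyclically invariant. If $B$ is constant, the $\rho_i$ are equal constants with zero sum, and Proposition~\ref{main} applies. Assume from now on that $B$ is not constant. We call $i$ and $j$ \emph{adjacent} if $B_{ij}\not\equiv0$.

\emph{Step 1: the magnetic field.}
The compatibility condition of \eqref{E1} is $B_{ij}(\rho_i+\rho_j)=B_{ij}'(\xi_i-\xi_j)$. Differentiating it in $q_l$ gives
\begin{gather*}
B_{ij}S^*=B_{ij}'S,\qquad S=B_{ij}+B_{jl}+B_{li},\qquad S^*=B_{ij}'+B_{jl}'+B_{li}',
\end{gather*}
and likewise for $B_{jl}$ and $B_{li}$. Let $j$ be adjacent to both $i$ and $l$. If $S\not\equiv0$, then $B_{ij}'/B_{ij}=B_{jl}'/B_{jl}$. If $S\equiv0$, then $S^*\equiv0$ and the three derivatives in $S^*$ are equal, so they vanish and the same equality holds. Its two sides depend on independent variables. Hence the ratios $\mu_{ji}=B_{ji}'/B_{ji}$ and $\mu_{jl}$ are constant, and $\mu_{ji}=-\mu_{jl}$.

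All vertices of the adjacency graph have the same degree. A degree of three or more would force every $\mu_{ij}$ to vanish, making $B$ constant. So the degree is one or two.

Let $l$ be adjacent to $i$, and let a third index $j$ be adjacent to neither. By \eqref{R}, $\pd_j^2\tau_{ijl}=0$ and $\pd_l^2\tau_{ijl}=B_{il}u_{ij}'+B_{il}'u_{ij}$. Therefore
\begin{gather}
B_{il}u_{ij}'''+B_{il}'u_{ij}''=0 . \label{N}
\end{gather}
Note also that $\pd_i\pd_jV=-u_{ij}''$ when $i$ and $j$ are not adjacent.

Suppose that the degree is one. Then $n\ge4$, and $i$ is adjacent to $l=i+n/2$. By symmetry $B_{il}$ is an odd function, so $B_{il}'/B_{il}$ is not constant. Now \eqref{N} gives $u_{ij}''=0$ for all non-adjacent pairs, and $V$ is decomposable.

The degree is therefore two. The vertex $i$ is adjacent to $i\pm s$ for some $s$, with $\mu_{i,i\pm s}=\pm\mu\ne0$. If \eqref{N} applies to both values $l=i\pm s$, then $u_{ij}''=0$. This happens when $i$ and $j$ lie in different cycles of the graph, so by indecomposability there is a single cycle. It also happens when their distance in the cycle is at least three.

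We renumber so that $s=1$ and rescale $q$ so that $\mu=1$. Then, with a constant $\gamma_0$,
\begin{gather*}
B_{i,i+1}=a_i=c\,e^{q_i-q_{i+1}},\qquad \xi_i=\gamma_0-a_i-a_{i-1},\qquad \rho_i=a_i-a_{i-1}.
\end{gather*}

\emph{Step 2: the pair functions.}
Write $u_{i,i+1}=u(q_i-q_{i+1})$, $h=u-u'$, $x=q_{12}$, $y=q_{23}$ and $\tau=\tau_{123}$. We claim that
\begin{gather}
h(x)=\alpha e^x+h_0, \label{h}
\end{gather}
that $\tau$ is an affine function plus a linear combination of exponentials of linear forms, and that $u_{13}=h_0$ if $n\ge4$.

Let $n=3$. Equation \eqref{E2} gives $\pd_3\tau=(a_3-a_2)h(x)$ and $\pd_1\tau=(a_1-a_3)h(y)$. These are compatible only if
\begin{gather*}
h'(x)-h(x)-e^{x+2y}h'(x)
\end{gather*}
is symmetric in $x$ and $y$. Applying $\pd_x\pd_y$ gives $h'=\alpha e^x+\beta e^{-x}$, and substituting back gives $\beta=0$. Integrating the derivatives of $\tau$ completes the claim in this case.

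Let $n\ge4$, and write $u_{13}=f(x+y)$. The three equations \eqref{R} are
\begin{gather*}
\pd_y^2\tau=ce^yh(x),\qquad \pd_x^2\tau=ce^xh(y),\qquad (\pd_y-\pd_x)^2\tau=c(e^x+e^y)(f'+f).
\end{gather*}
The first two imply $e^yh''(x)=e^xh''(y)$. Hence $h=\alpha e^x+h_1x+h_0$ and
\begin{gather*}
\tau=c\big[\alpha e^{x+y}+e^y(h_1x+h_0)+e^x(h_1y+h_0)+\epsilon xy\big]+\text{an affine function}.
\end{gather*}
With $x=r+d$ and $y=r-d$, the third equation becomes
\begin{gather*}
h_1(r\cosh d-d\sinh d)-\epsilon e^{-r}=\big(f'(2r)+f(2r)-h_0+2h_1\big)\cosh d .
\end{gather*}
The functions $1$, $\cosh d$ and $d\sinh d$ are linearly independent. So $h_1=\epsilon=0$ and $f=h_0+\beta e^{-q_{13}}$. For $n=4$, cyclic symmetry makes $f$ even. For $n\ge5$, equation \eqref{N} with $(i,j,l)=(1,3,n)$ gives $f'''=f''$. In both cases $\beta=0$, and the claim follows.

\emph{Step 3: the potential.}
By \eqref{h}, $u=h_0+(\gamma_1-\alpha x)e^x$ with $\gamma_1$ constant. We regard \eqref{E3} as a function of $q_1$ and compute the coefficient of $q_1e^{q_1}$.

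By \eqref{R4}, $\pd_1^2\chi_{123m}$ is a combination of $e^{q_1}$ and $e^{-q_1}$ with coefficients independent of $q_1$. So the $\chi$ terms do not contribute. In $X_{\{1,2,3\}}\tau$, a factor $q_1$ arises only from the affine part of $\tau$ multiplied by $\rho_1+\rho_2+\rho_3=a_3-a_n$. This sum vanishes for $n=3$ and contains no $e^{q_1}$ for $n\ge4$, so this term does not contribute either.

Finally, $\Phi$ is unchanged when $h_0$ is subtracted from its three functions $u_{ij}$. For $n\ge4$ this gives
\begin{gather*}
\Phi=\alpha^2(y-x)e^{x+y}=\alpha^2(2q_2-q_1-q_3)e^{q_1-q_3}.
\end{gather*}
For $n=3$ we must add the two cyclic images of this expression, which contain no $e^{q_1}$. The coefficient is thus $-\alpha^2e^{-q_3}$, and $\alpha=0$.

Hence $U$ is $(\gamma_1/c)\sum_ia_i$ plus an affine function. The latter is invariant under translations and cyclic permutations, so it is constant. Equation \eqref{E1} now reads
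\begin{gather*}
\pd_iV=(a_i-a_{i-1})(\gamma-a_i-a_{i-1}),\qquad \gamma=\gamma_0+\gamma_1/c .
\end{gather*}
This is the force term of \eqref{RT} with $\mu=1$.
\end{proof}

\subsection{Third-order integrals}

The most direct generalization of \eqref{Ran} is a ring of oscillators in which only neighbours interact,
\begin{gather}
\ddot q_i=g(v_{i+1}-v_{i-1})-k(2q_i-q_{i+1}-q_{i-1}),\qquad gk\ne0 . \label{ring}
\end{gather}
For $n=3$ it is \eqref{Ran} with $g=-2b$. Here we can dispense with the H\'enon form and ask only for a cubic integral.

\begin{proposition}\label{nn}
The ring \eqref{ring} has an integral $\frac13\sum_iv_i^3+{}$terms of lower order, with coefficients analytic on $\mathbb R^n$, if and only if $n=3$ and $k=2g^2$, or $n=4$ and $k\in\{g^2,4g^2\}$.
\end{proposition}

\begin{proof}
The flow is linear, so we may replace the integral by the cubic part of its Taylor series in $(q,v)$. The plane $E_m$ spanned by $\hat q_m$ and $\hat v_m$ is invariant under $d/dt$. With $\theta=\pi m/n$, the eigenvalues on $E_m$ are $2\ii y\sin\theta$, where
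\begin{gather*}
y^2-2gy\cos\theta-k=0 .
\end{gather*}
Those on $E_{-m}$ are their negatives.

Let $0<m<n/2$. The monomial $\hat v_m^2\hat v_{-2m}$ occurs in $\sum_iv_i^3$, so $d/dt$ has a zero eigenvalue on the space of products $E_mE_mE_{-2m}$. This means that, for some roots $y$ and $y'$, the number $Y=(y+y')/(2\cos\theta)$ satisfies $Y^2-2gY\cos2\theta-k=0$. If $y=y'$, subtracting the two quadratic equations gives $y=-2g\cos\theta$. Otherwise $Y=g$. The condition is therefore
\begin{gather*}
k/g^2\in\big\{8\cos^2\theta,\ 3-4\cos^2\theta\big\}.
\end{gather*}
Both expressions are strictly monotone in $m$, so there are at most two values of $m$, and $n\le6$. For $n=5$ the two sets are $\{3+\sqrt5,(3-\sqrt5)/2\}$ and $\{3-\sqrt5,(3+\sqrt5)/2\}$. For $n=6$ they are $\{6,0\}$ and $\{2\}$. In both cases they are disjoint. For $n=3$ and $n=4$ we obtain the stated values.

Conversely, for those values $k>0$, so the eigenvalues are imaginary, and for $m\neq0$ the eigenvectors in $E_m$ have the form $\hat v_m+{\rm const}\cdot\hat q_m$. For $n\le4$ the only monomials in $\sum_iv_i^3$ are $\hat v_0^3$, $\hat v_0|\hat v_m|^2$, $\hat v_1^2\hat v_{-2}$ and the conjugate of the last one. Since $\hat v_0$ is conserved, each becomes an integral when its other factors are replaced by suitable eigenvectors. The real part of the resulting sum, divided by three, is the required integral.
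\end{proof}

\section{Final comments}

Both questions of \cite{Ra05} have positive answers. The system \eqref{Ran} with $k=8b^2$ is the first member of a family of superintegrable Lax systems, and Proposition~\ref{main} shows that this family is the only one of its kind. Its interactions involve all pairs, with the inverse-square couplings known from the Haldane--Shastry spin chain \cite{Ha88,Sh88}. Interactions between neighbours appear in Proposition~\ref{cyc} only in the exponential lattice \eqref{RT}. The linearization of that lattice at $q=0$ is the ring \eqref{ring} with $g=\mu c$ and $k=\mu^2c(\gamma-2c)$, and this ring has no cubic integral of the kind considered when $n\ge5$.

Two features distinguish the cotangent chain from the Toda and Calogero--Moser systems. First, the traces of $L$ need not be in involution: for $n=3$ we have $\{I_2,I_3\}=-2b\{J_3,J_4\}$, which is non-zero \cite{Ra05}. Second, the block $N$ is needed to obtain $H$ as a trace. If a matrix as in (a) had $\frac12\tr(\diag(v)+\ell)^2=H$, the diagonal of $\ell$ would vanish, and \eqref{xi} would give $B=0$.

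The hypotheses of Proposition~\ref{main} cannot simply be dropped. For $V=0$ and any constant $B$, the matrix $\diag(v-Bq)$ is conserved, so indecomposability is needed. The lattice \eqref{RT} shows that the condition on the row sums in (b) is needed. The two four-particle rings of Proposition~\ref{nn} show that a cubic integral alone does not single out the cotangent chain. We have not classified the integrals of H\'enon type for systems with neither cyclic symmetry nor zero row sums, and that problem remains open.

\end{document}
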